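# Sharp energy laws for a sheared single crystal with cross-hardening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anguige and Dondl bounded the energy needed to shear a clamped B2 crystal with infinite cross-hardening and a dislocation penalty. We prove a two-sided law with universal constants, valid for every aspect ratio, load and line tension. We find the exact large-load coefficient of the dislocation energy, which is a step function of the aspect ratio, and the exact logarithmic decay at the critical aspect ratio. We also compute the critical aspect ratio for an arbitrary family of slip planes in generic orientation. Finally, we answer their questions about the scalar and finite-strain models.

## 1. Setting and results

Let $\Omega=D\times(0,L)$, where $D\subset\mathbb R^2$ is bounded, open and convex. Write $X=(x',y)$, with $y$ the vertical coordinate. Let $m_1,\dots,m_N$ be pairwise non-parallel unit slip-plane normals. A plastic distortion is a field
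$$\beta=\sum_j g_j\otimes m_j,\qquad g_j\in L^1(\Omega;m_j^\perp),$$
satisfying the *single-plane condition*: at almost every point, at most one $g_j$ is non-zero. Its energy with a displacement $u$ is
$$E(u,\beta)=\int_\Omega|(\nabla u-\beta)_{\rm sym}|^2+\sigma\sum_j|\nabla_{m_j^\perp}g_j|(\Omega).\tag{1}$$
The last term is the total variation of the curl, taken plane by plane as in [2, 4]. For $\gamma,\sigma>0$ and a unit vector $d$, let $J$ be the infimum of $E$ over such $\beta$ and over $u\in W^{1,1}$ with
$$u=0\ \text{ on } y=0,\qquad u=\gamma d\ \text{ on } y=L.$$

The **B2 experiment** of [1] has $D=(0,1)^2$, $x'=(x,z)$, $d=e_x$, and normals
$$e_s=(e_x+e_y)/\sqrt2,\qquad e_t=(e_y-e_x)/\sqrt2,\qquad e_z.$$
In [1] the dislocation term is written $\int|\operatorname{curl}\beta|$. If this is summed over the rows of $\beta$ in the crystal frame, it gives the same $J$ (see §2). Any other norm affects Theorem 1 only through its constants.

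### Previous results

Put $J_0=\gamma^2(1-L)_+/(2L)$. For the B2 experiment, the main theorem of Anguige and Dondl [1, §§2–3] gives
$$\begin{array}{ll}
0\le J-J_0\le\min\{C_L\sigma\gamma,\ \gamma^2/2\}, & 0<L<1,\\[2pt]
c_L\min\{\sigma\gamma,\gamma^2\}\le J\le\min\{2\sqrt2\,\sigma\gamma,\ \gamma^2/(2L)\}, & 1<L<2,\\[2pt]
J=0, & L\ge2.
\end{array}$$
The dependence of $c_L$ and $C_L$ on $L$ is not determined there. The problem is reviewed in [3], and [2, 4] treat relaxation and existence. I know of no sharper bounds.

Three questions are left open in [1]: the extension to other crystal structures, positivity of the energy in a scalar model for $L<1/2$, and lower bounds at finite strain.

### New results

For $0<L<2$ let $\Lambda=\log\frac4{2-L}$.

**Theorem 1 (uniform law).** There are universal constants $c,C>0$ such that, in the B2 experiment, for all $0<L<2$ and all $\gamma,\sigma>0$,
$$c\min\Big\{\sigma\gamma,\frac{\gamma^2}\Lambda\Big\}\le J-J_0\le C\min\Big\{\sigma\gamma,\frac{\gamma^2}\Lambda\Big\}.$$

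**Theorem 2 (exact constants).** In the B2 experiment:

(a) For every $0<L<2$ one has $J-J_0\le\kappa(L)\sigma\gamma$, and
$$\lim_{\gamma/\sigma\to\infty}\frac{J-J_0}{\sigma\gamma}=\kappa(L):=\begin{cases}4\sqrt2,&0<L<1,\\ \sqrt2,&1\le L<2.\end{cases}$$

(b) There are universal $c,C>0$ such that, if $1\le L<2$ and $\gamma\le c\sigma\Lambda$, then
$$\Big|J-\frac{\pi+2}8\,\frac{\gamma^2}\Lambda\Big|\le C\frac{\gamma^2}{\Lambda^2}.$$

Now take any $N\ge2$ normals, any $D$ and any $d$. Call the orientation *generic* if the slip planes are graphs $y=v_j\cdot x'+\text{const}$ with pairwise linearly independent slopes $v_j$. For a given lattice, this excludes only the axis directions on finitely many great circles. With $h_D(v)=\sup_{x'\in D}v\cdot x'$, set
$$\ell_j=h_D(v_j)+h_D(-v_j),\qquad \ell_{ij}=h_D(-v_i)+h_D(v_i-v_j)+h_D(v_j),$$
$$L_c=\min\big(\{\ell_{ij}:i\ne j\}\cup\{\ell_j:d\perp m_j\}\big).$$
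Define $L_*\le L_c$ in the same way, with $\max\{\ell_i,\ell_j\}$ in place of $\ell_{ij}$.

**Theorem 3 (general crystals).** In a generic orientation, $J=0$ if and only if $L\ge L_c$. Moreover, with positive constants independent of $\gamma$ and $\sigma$,
$$J\ge c\min\{\sigma\gamma,\gamma^2\}\ \text{ if } L<L_c,\qquad J\le C\min\{\sigma\gamma,\gamma^2\}\ \text{ if } L\ge L_*.$$
For $L\ge L_*$ the infimum is zero if either $\sigma=0$ or the single-plane condition is dropped.

Thus the linear regime discovered in [1] occurs for $L_*\le L<L_c$. For the unit disc, $\ell_j=2|v_j|$ and $\ell_{ij}=|v_i|+|v_j|+|v_i-v_j|$, so this interval is non-empty whenever $d$ lies in no slip plane. Theorem 3 does not cover non-generic orientations, and it does not give the large-load scaling for $L<L_*$.

The two remaining questions of [1] are answered in §7.

**Remark (single slip).** Suppose each slip plane has two independent Burgers vectors $b,b'$, as in B2 and fcc crystals. Then Theorems 1, 2(b) and 3 also hold when only one Burgers vector may be active at each point. The lower bounds hold a fortiori.

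For the upper bounds, use the lamination of [1, 2]. Our competitors have bounded slips $g_j=\alpha b+\alpha'b'$. Replace $g_j$ by $2\alpha b$ and $2\alpha'b'$ in alternate layers of thickness $\rho$ parallel to the slip plane. The change is $(\alpha b-\alpha'b')S'(m_j\cdot X/\rho)$, where $S$ is a periodic sawtooth. Add $\rho S(m_j\cdot X/\rho)w$ to $u$, with $w\in C_c^\infty(\Omega)$ close to $\alpha b-\alpha'b'$ in $L^2$. As $\rho\to0$, the elastic strain changes arbitrarily little in $L^2$, and the dislocation term grows by at most a constant factor.

## 2. Planar reduction and the exclusion lemma

Sections 2–5 concern the B2 experiment. On $\Pi=(0,1)\times(0,L)$ we use the coordinates $s=x+y$, $t=y-x$ and the measure $ds\,dt$. Thus
$$\Pi=\{0<s-t<2,\ \ 0<s+t<2L\}.$$
The words left, right, top and bottom refer to the $(x,y)$ picture. For fields independent of $z$ of the form
$$u=\tfrac\gamma{\sqrt2}(p\,e_s+q\,e_t),\qquad \beta=\gamma(a\,e_s\otimes e_t+b\,e_t\otimes e_s),$$
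we have $E=\frac{\gamma^2}2F$, where
$$F=\|\varepsilon\|^2+\lambda M,\qquad \lambda=\frac{\sqrt2\sigma}\gamma,\qquad M=|\partial_sa|(\Pi)+|\partial_tb|(\Pi).$$
Here $\|\cdot\|$ is the $L^2(\Pi)$ norm, and $\varepsilon$ is the symmetric matrix with entries
$$\varepsilon_{ss}=p_s,\qquad\varepsilon_{tt}=q_t,\qquad\varepsilon_{st}=\tfrac12(p_t+q_s-a-b).$$
The constraints are $ab=0$, $(p,q)=(0,0)$ on the bottom, and $(p,q)=(1,-1)$ on the top.

Conversely, any admissible three-dimensional $\beta$ has $\beta_{ss}=\beta_{tt}=0$ and $\beta_{st}\beta_{ts}=0$. Under either convention for the curl, $E$ therefore dominates the integral over $z$ of the planar energies of the slices, as in [1]. Hence
$$J=\tfrac{\gamma^2}2\inf F.$$

The planar problem has two symmetries:

- the *reflection* $(s,t)\mapsto(t+1,s-1)$, with $(p,q,a,b)\mapsto(-q,-p,-b,-a)$;
- the *half-turn* $(s,t)\mapsto(L+1-s,L-1-t)$, with $(p,q,a,b)\mapsto(1-p,-1-q,a,b)$.

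An *$s$-line* is a maximal segment of $\Pi$ on which $t$ is constant, and $t$-lines are defined likewise. By slicing, $M$ is the integrated variation of $a$ along $s$-lines plus that of $b$ along $t$-lines.

The next lemma is the exclusion argument of Conti and Ortiz [5], also used in [1, 4]. It holds equally for vector-valued $a,b$ with $|a||b|=0$.

**Lemma 4.** On any rectangle $I\times I'\subset\Pi$ in the coordinates $(s,t)$, at least one of the following holds.

(i) For a.e. $t\in I'$, $a(\cdot,t)$ vanishes on a subset of $I$ of positive length. Consequently $\int_{I\times I'}|a|\le|I|\,|\partial_sa|(I\times I')$.

(ii) The same holds for $b$, with $s$ and $t$ exchanged.

*Proof.* Otherwise, by Fubini's theorem, $a$ and $b$ are both non-zero a.e. on a product set of positive measure. The inequality holds because a function of one variable with a zero is bounded by its variation. ∎

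Call an $s$-line *locked* if $a$ vanishes on a subset of it of positive length. Let $\mathcal A$ be the essential support of the set of $t$ whose $s$-line is not locked. Define $\mathcal B$ likewise, using $b$ and $t$-lines. These sets are closed and have no isolated points. Applying Lemma 4 to small rectangles gives
$$(\mathcal B\times\mathcal A)\cap\Pi=\emptyset.\tag{2}$$

### The limiting state

For $L\ge1$ put $\varepsilon^*=0$ and $F_0=0$. For $L<1$ put
$$k=\frac1{2L},\qquad R=\Pi\cap\{L-1<t<0\},\qquad R'=\Pi\cap\{L<s<1\},$$
$$\varepsilon^*=\operatorname{diag}(k1_R,-k1_{R'}),\qquad F_0=\frac{1-L}L.$$
The $s$-lines in $R$ and the $t$-lines in $R'$ have length $2L$ and join the bottom to the top. Integrating along them gives $\int\varepsilon:\varepsilon^*=F_0=\|\varepsilon^*\|^2$. So for every $L$ we have $J_0=\gamma^2F_0/2$ and
$$F-F_0=\|\varepsilon-\varepsilon^*\|^2+\lambda M.\tag{3}$$

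For $L<1$, define:

- $p^*=0$ for $t<L-1$, $p^*=y/L$ in $R$, and $p^*=1$ for $t>0$;
- $q^*=0$ for $s<L$, $q^*=-y/L$ in $R'$, and $q^*=-1$ for $s>1$.

Where a jump line of $p^*$ crosses one of $q^*$, the two jumps have the same magnitude. Call this the *weight* of the crossing. The crossings $(s,t)=(L,0)$ and $(1,L-1)$ have weight $1/2$. If $L>1/2$, there are two more in $\Pi$, at $(1,0)$ and $(L,L-1)$, each of weight $1-k$.

The total weight is therefore $W=1+2(1-k)_+$. With $h=\min\{L,1-L\}$, checking $L\le1/2$ and $L\ge1/2$ separately gives
$$4+2W+4kh=8.\tag{4}$$

## 3. Upper bounds

The elastic competitor $p=-q=y/L$, $a=b=0$ has $F=1/L$. Hence
$$\inf F-F_0\le1.\tag{5}$$

As observed in [1], a slip band can end at the edge of a clamped face at negligible cost. We use a logarithmic profile for this purpose. Let $P=P_{\rho,\eta}$ be the Lipschitz function equal to $0$ for $\tau\le-\rho$ and to $1$ for $\tau\ge-\rho e^{-1/\eta}$, with $P'(\tau)=\eta/|\tau|$ in between. Then
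$$\int P'=1,\qquad\int|\tau|P'(\tau)^2\,d\tau=\eta.\tag{6}$$
In §§3.1–3.2 we take $P=P_{\rho,\eta}$ and $Q=P_{\rho',\eta}$. We let $\rho\to0$ first, then $\rho'\to0$, then $\eta\to0$.

### 3.1. For $L\ge1$, $\inf F\le2\lambda$

Take
$$p=P(t)-P(-s),\qquad q=-Q(s-1)+Q(-t-1),$$
$$a=P'(t),\qquad b=-Q'(s-1)\,1_{\{t\notin(-\rho,0)\}}.$$
These fields are admissible. By (6), the diagonal strains contribute at most $4\eta$. The off-diagonal strain is bounded independently of $\rho$ and is supported in $\{-\rho<t<0\}$, so its contribution tends to zero. Finally, $\partial_sa=0$ and $|\partial_tb|(\Pi)\le2\int Q'=2$.

### 3.2. For $L<1$, $\inf F\le F_0+8\lambda$

We refine the four-layer construction of [1]. Put $\chi(t)=1-P(t)-P(L-1-t)$ and
$$p=\chi(t)\,y/L+P(t)-P(-s)+P(s-L-1).$$
For small $\rho$, this equals $0$ on the bottom and $1$ on the top. Its derivatives are
$$p_s=k\chi+P'(-s)+P'(s-L-1),\qquad p_t=k\chi+\alpha,$$
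where
$$\alpha=P'(t)(1-y/L)+P'(L-1-t)\,y/L.$$
Define $-q,\tilde\chi,\tilde\alpha$ by composing $p,\chi,\alpha$ with the reflection and using $Q$ in place of $P$. Then $q_s=-k\tilde\chi-\tilde\alpha$.

Let $U\subset R$ be the two layers of width $\rho$ along $t=0$ and $t=L-1$. Let $V\subset R'$ be the corresponding layers of width $\rho'$. Set
$$a=\alpha+k1_{R\setminus(U\cup R')},\qquad b=-\tilde\alpha\,1_{\Pi\setminus U}-k1_{R'\setminus(V\cup R)}.$$
Then $ab=0$. Moreover, $2\varepsilon_{st}+\tilde\alpha1_U$ is bounded by $4k$ and vanishes outside $U\cup V$. Together with (6), this gives $\varepsilon\to\varepsilon^*$ in $L^2$.

There are three contributions to $M$.

- The variations $|\partial_s\alpha|(\Pi)$ and $|\partial_t\tilde\alpha|(\Pi)$ equal $2$ each.
- Cutting $\tilde\alpha$ out of $U$ creates two jumps at each crossing. Their total cost tends to $2W$.
- The two indicator terms jump by $k$, in the penalised direction, along four segments of length at most $h$. They cost at most $4kh$.

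By (4), $\limsup M\le8$, and (3) gives the claim.

### 3.3. A dislocation-free competitor near $L=2$

Put $\delta=2-L$ and $K=4/(\pi+2)$. We show that
$$\inf F\le\frac1{K\Lambda}+\frac C{\Lambda^2}\qquad(1\le L<2).\tag{7}$$
By (5), we may assume $\delta\le1/8$.

Use polar coordinates $(r,\theta)$ in the $(s,t)$-plane. The set $\Pi\cap\{s<1\}$ is the triangle $|t|<s<1$. The bottom lies on $\theta=-\pi/4$ and the left side on $\theta=\pi/4$. Note that
$$\int_{-\pi/4}^{\pi/4}\cos^2\theta\,d\theta=1/K.$$

We use the classical Flamant field of a wedge loaded at its tip. Define $Z$ by
$$Z'(\theta)=\sin\theta\,e_r+(\tan\theta,0),\qquad Z(-\pi/4)=0,$$
and put $w=(\log s,0)+Z(\theta)$. Differentiation gives
$$r\nabla w=\cos\theta\,e_r\otimes e_r+\sin\theta\,(e_r\otimes e_\theta-e_\theta\otimes e_r).$$
Thus $|(\nabla w)_{\rm sym}|=\cos\theta/r$.

Let $\ell=\log\frac1{4\delta}$ and $P=P_{1/2,\,1/\ell}$. Let $Q$ now rise linearly from $0$ to $1$ on $[2-2\delta,2-\delta]$ and be constant on either side. Choose a cutoff $\zeta(s)$ supported in $[\delta,1]$, equal to $1$ on $[2\delta,1/2]$, with $|\zeta'|\le C/s$. Set
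$$(p,q)=\big(P(t)-P(-s),\,-Q(s)\big)+\ell^{-1}\zeta(s)Z(\theta),\qquad a=P'(t),\qquad b=-Q'(s).$$

The boundary conditions hold and $M=0$. Since $a$ is supported in $t\le-2\delta$ and $b$ in $s\ge2-2\delta$, we have $ab=0$ in $\Pi$.

For $2\delta<s<1/2$ we have $-P(-s)=\ell^{-1}\log(2s)$, so $\varepsilon=\ell^{-1}(\nabla w)_{\rm sym}$. This region contributes $1/(K\ell)$. The two cutoff regions contribute $O(\ell^{-2})$, and $\varepsilon=0$ elsewhere. Since $\ell=\Lambda-\log16$, this proves (7).

## 4. Proof of Theorems 1 and 2(b)

The upper bounds were proved in §3. For the lower bounds we test against an equilibrated stress field adapted to the locked lines.

**Lemma 5.** Let $1\le L<2$. After applying symmetries, $\mathcal A\cap(-\delta/2,\,L-1/2)=\emptyset$.

*Proof.* The square $(L/2,L/2+1)\times(-\delta/2,L/2)$ lies in $\Pi$ and is invariant under the reflection. By (2), we may assume that $\mathcal A$ misses $(-\delta/2,L/2)$.

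If $\mathcal A$ also misses $[L/2,L-1/2)$, we are done. If it misses $(-1/2,-\delta/2]$, apply the half-turn.

Otherwise $\mathcal A$ contains some $t_1\in(-1/2,-\delta/2]$ and some $t_2\in[L/2,L-1/2)$. The $s$-line at $t_1$ covers $s\in[1/2,3/2]$, and the one at $t_2$ covers $s\in[L-1/2,L+1/2]$. By (2), $\mathcal B$ misses $[1/2,L+1/2]$. Now apply the reflection. ∎

**Lemma 6.** For $1\le L<2$ there is $\varphi\in C^\infty(\overline\Pi)$ such that:

1. $\varphi_s=0$ on $\partial\Pi$;
2. $\varphi_t=1$ on the left side and on the part $t\ge L-1/2$ of the top;
3. $\varphi_t=0$ on the right side and on the part $t\le-\delta/2$ of the bottom;
4. $|\nabla\varphi|\le C$ and $\|\nabla^2\varphi\|^2\le K\Lambda+C$, with $C$ universal.

*Proof.* Fix a smooth non-decreasing $H$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $f$ solve
$$f''+f=K\cos\theta,\qquad f(-\pi/4)=f'(-\pi/4)=0,$$
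and put $l(s)=(L-1)H(2(s-L)+1)$. Define
$$\begin{array}{ll}
\varphi_1=t\,H(1+4t/\delta), & s\le\delta/2,\\
\varphi_2=r f(\theta), & \delta/4\le s\le1,\\
\varphi_3=t\,H\big(2(t-l(s))\big), & s\ge1/2.
\end{array}$$

We have $\nabla^2\varphi_2=Kr^{-1}\cos\theta\,e_\theta\otimes e_\theta$. On the bottom, $\varphi_2$ and its gradient vanish. On the left side,
$$\nabla\varphi_2=K\int_{-\pi/4}^{\pi/4}\cos\theta\,(-\sin\theta,\cos\theta)\,d\theta=(0,1),$$
so $\varphi_2=t$ there by homogeneity.

For $s\ge1/2$ we have $t\ge l(s)+1/2$ on the left side, and $t\le l(s)$ on the bottom and the right side. The top lies in $\{s\ge L\}$, where $l=L-1$. Hence each $\varphi_i$ satisfies 1–3 on its range.

On each of the overlaps $\delta/4\le s\le\delta/2$ and $1/2\le s\le1$, the two functions have the same values and gradients on $\partial\Pi$. Gluing them with cutoffs in $s$ therefore preserves 1–3.

On $\{s\le\delta/2\}$, the result is $\delta$ times a fixed smooth function of $(s,t)/\delta$. On $\{s\ge1/2\}$, it is bounded in $C^2$ uniformly in $L$. In between, the gradient is bounded and $\int|\nabla^2\varphi|^2=K\log(1/\delta)$. This proves 4. ∎

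**Proposition 7.** For $1\le L<2$, every admissible field satisfies
$$1\le(K\Lambda+C)^{1/2}\|\varepsilon\|+CM,\tag{8}$$
with $C$ universal.

*Proof.* Arrange the conclusion of Lemma 5. The Airy stress
$$T=\begin{pmatrix}\varphi_{tt}&-\varphi_{st}\\-\varphi_{st}&\varphi_{ss}\end{pmatrix}$$
is divergence-free. Its traction on the positively oriented boundary is $(d\varphi_t,-d\varphi_s)$. This vanishes on the lateral sides and has resultant $(1,0)$ on the top. Integration by parts gives
$$1=\int T:\nabla(p,q)=\int T:\varepsilon-\int\varphi_{st}(a+b).\tag{9}$$

On almost every $s$-line we claim that
$$\Big|\int\partial_s(\varphi_t)\,a\,ds\Big|\le3\|\varphi_t\|_\infty\operatorname{Var}(a).\tag{10}$$
If the line is locked, integrate by parts and use $|a|\le\operatorname{Var}(a)$ for the boundary terms. If $\varphi_t$ has the same value at both ends, subtract that value before integrating by parts. By Lemma 5 and properties 2–3, almost every $s$-line is of one of these two kinds.

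By property 1, the corresponding estimate for $b$ holds on almost every $t$-line. Integrating over the lines and using property 4 gives (8). ∎

**The case $1\le L<2$.** By (8), either $M\ge c$ or $\|\varepsilon\|^2\ge c/\Lambda$. Thus $F\ge c\min\{\lambda,1/\Lambda\}$, which is the lower bound of Theorem 1. Inequality (8) also gives
$$F\ge\frac{(1-CM)_+^2}{K\Lambda+C}+\lambda M\ge\frac{1-2CM}{K\Lambda+C}+\lambda M.$$
If $\lambda K\Lambda\ge2C$, the right side is at least $1/(K\Lambda+C)$. With (7), this proves Theorem 2(b).

**The case $L<1$.** Here $\log2<\Lambda<\log4$. By (3), it suffices to prove
$$\|\varepsilon-\varepsilon^*\|+M\ge c\tag{11}$$
with $c$ universal.

Restrict the fields to the square $0<x<L$ and dilate it to unit size, scaling $a,b$ as gradients. Dilation preserves $\|\varepsilon\|$ and $M$. So (8) for the unit square gives
$$1\le C\big(\|\varepsilon-\varepsilon^*\|+\sqrt{F_0}+M\big).$$
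This proves (11) when $1-L\le c_0$, for a small universal $c_0\in(0,1)$.

If $1-L>c_0$, put $r=c_0L/8$. Fix $\psi\in C_c^\infty((-1,1)^2)$ with $\int\psi_t(s,0)\,ds=1$, and take
$$\varphi=r\,\psi\big((s-L/2)/r,\ t/r\big).$$
This function has compact support in $\Pi$, and $\varepsilon^*=\operatorname{diag}(k1_{\{t<0\}},0)$ on that support. Its Airy stress satisfies
$$\|T\|\le C,\qquad\int T:\varepsilon^*=kr=\frac{c_0}{16},\qquad\Big|\int T:\varepsilon\Big|=\Big|\int\varphi_{st}(a+b)\Big|\le CM.$$
This gives (11) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2(a)

**Proposition 8.** Fix $0<L<2$. If a sequence of admissible fields satisfies $\varepsilon^n\to\varepsilon^*$ in $L^2$, then $\liminf M_n\ge8$ for $L<1$, and $\liminf M_n\ge2$ for $1\le L<2$.

This implies Theorem 2(a). Indeed, let $\lambda_n\to0$ and choose fields within $\lambda_n^2$ of the infimum. By (3) and §§3.1–3.2, their strains converge to $\varepsilon^*$. Hence $(\inf F-F_0)/\lambda_n$ tends to $8$ or $2$, respectively. Finally, $\gamma^2\lambda/2=\sigma\gamma/\sqrt2$.

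*Proof.* We may assume that $M_n$ converges to a finite limit and that $|\partial_sa_n|+|\partial_tb_n|$ converges weakly-* to a measure $\mu$ on $\Pi$. It suffices to bound $\mu(\Pi)$ from below.

**Step 1: displacements.** Integrate the diagonal strains along lines, starting from a clamped end. This gives
$$p_n\to p^*\ \text{ in } L^2(\{t<0\}\cup\{t>L-1\}),\qquad q_n\to q^*\ \text{ in } L^2(\{s<1\}\cup\{s>L\}).$$
For $L<1$ these sets are all of $\Pi$, and $p^*,q^*$ are as in §2. For $L\ge1$ the limits are the constant values on the relevant clamped face.

Let $G$ be the intersection of these two sets, with the lines $t=0$, $t=L-1$, $s=1$, $s=L$ removed. Both $p^*$ and $q^*$ are locally affine on $G$.

**Step 2: the lattice rotation.** Put $\omega_n=\frac12(\partial_tp_n-\partial_sq_n-a_n+b_n)$. Then
$$a_n=\partial_tp_n-\varepsilon^n_{st}-\omega_n,\qquad b_n=\partial_sq_n-\varepsilon^n_{st}+\omega_n,\tag{12}$$
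and consequently
$$\partial_s\omega_n=\partial_t\varepsilon^n_{ss}-\partial_s\varepsilon^n_{st}-\partial_sa_n,\qquad\partial_t\omega_n=\partial_t\varepsilon^n_{st}-\partial_s\varepsilon^n_{tt}+\partial_tb_n.$$
Since $\varepsilon^*\in BV$, a subsequence of $\nabla\omega_n$ converges in distributions to a finite measure.

On a fixed square in $G$, Lemma 4 bounds one of $a_n,b_n$ in $L^1$. By (12), $\int\omega_n\psi_0$ is bounded for a test function $\psi_0$ of integral one supported there. Every test function on $\Pi$ is a multiple of $\psi_0$ plus the divergence of a test field. So a further subsequence of $\omega_n$ converges in distributions to some $\omega\in BV(\Pi)$. Lower semicontinuity gives
$$\mu\ge|\partial_t\varepsilon^*_{ss}-\partial_s\omega|+|\partial_s\varepsilon^*_{tt}+\partial_t\omega|.\tag{13}$$

For any coordinate square $S\Subset G$ of side $r$, Lemma 4 and (12) give
$$\min\Big\{\int_S|p^*_t-\omega|,\ \int_S|q^*_s+\omega|\Big\}\le r\,\mu(\overline S).$$
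Divide by $r^2$ and shrink $S$ to a Lebesgue point of $\omega$ at which $\mu$ has finite density. We obtain
$$\omega\in\{p^*_t,\,-q^*_s\}\quad\text{a.e. in } G.\tag{14}$$

**Step 3: the cost of a crossing.** Suppose alternative (i) of Lemma 4 holds on $I\times I'$ for infinitely many $n$. Let $\psi\in C_c^\infty(I';[0,1])$. Take $s_1<\inf I$ and $s_2>\sup I$ with $[s_1,s_2]\times\operatorname{supp}\psi\subset\Pi$. Suppose $\int\psi\,a_n\,dt$ converges in distributions near $[s_1,s_2]$ to a function $\Phi(s)$ having $s_1,s_2$ as Lebesgue points. Then
$$|\Phi(s_1)|+|\Phi(s_2)|\le\mu([s_1,s_2]\times\operatorname{supp}\psi).\tag{15}$$

Indeed, $a_n(\cdot,t)$ has a zero in $I$. Its variation between two points on opposite sides of $I$ is therefore at least the sum of its absolute values at those points. Integrate this against $\psi$ and average the two points against mollifiers centred at $s_1,s_2$. Let $n\to\infty$, then shrink the mollifiers. The symmetric statement holds for $b_n$ under alternative (ii).

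**Step 4: the case $1\le L<2$.** Let $r=\delta/4$, $I=(1-r,L+r)$ and $I'=(-r,L-1+r)$. The rectangle $I\times I'$ is invariant under the reflection, so we may assume that (i) holds on it for infinitely many $n$. The larger rectangle $(L-1+r,2-r)\times I'$ also lies in $\Pi$.

Choose $\psi=1$ near $[0,L-1]$. By Step 1 and (12),
$$\Phi(s)=1-\int\psi(t)\,\omega(s,t)\,dt.$$

By (14), $\omega=0$ in the bottom triangle $\{t<0,\ s<1\}$ and in the top triangle $\{t>L-1,\ s>L\}$. Every segment $x=\text{const}$ starts in the first triangle and ends in the second. Integrate $(\partial_s+\partial_t)\omega$ along these segments and use (13). For a.e. $s_1,s_2$ this gives
$$\int|\omega(s_1,t)|\,dt\le\mu(\{s<s_1\}),\qquad\int|\omega(s_2,t)|\,dt\le\mu(\{s>s_2\}).$$
Choose such points $s_1\in(L-1+r,1-r)$ and $s_2\in(L+r,2-r)$ that are also Lebesgue points of $\Phi$. By (15),
$$2\le|\Phi(s_1)|+|\Phi(s_2)|+\mu(\{s<s_1\})+\mu(\{s>s_2\})\le\mu(\Pi).$$

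**Step 5: the case $L<1$.** By (14), $\omega\in\{0,k\}$ a.e., with $\omega=k$ on $R\cap R'$ and $\omega=0$ outside $R\cup R'$. We identify three contributions to $\mu$.

*The four jump lines.* The measure $\partial_t\varepsilon^*_{ss}$ has total variation $2$ and is concentrated on two $s$-lines. By slicing, $\partial_s\omega$ gives no mass to an $s$-line. The same holds with $s$ and $t$ exchanged. So the right side of (13) has total mass
$$4+|\partial_s\omega|(\Pi)+|\partial_t\omega|(\Pi).$$
It has no atoms.

*The rotation.* Every segment $y=\text{const}$ starts and ends outside $R\cup R'$. Those meeting $R\cap R'$ fill a range of $y$ of length $h$. On almost every one of these, $\omega$ has variation at least $2k$. Since $\partial_x=\partial_s-\partial_t$ and $ds\,dt=2\,dx\,dy$,
$$|\partial_s\omega|(\Pi)+|\partial_t\omega|(\Pi)\ge4kh.$$

*The crossings.* Let $(s_0,t_0)$ be a crossing of weight $w$. Apply Lemma 4 to the square of side $r$ centred there. Suppose (i) holds infinitely often; the other case is symmetric. Choose $\psi=1$ near $t_0$, and $s_1,s_2$ within distance $r$ of $s_0$.

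The distributional limit of $a_n$ is $\partial_tp^*-\omega$. Near the crossing, it is a bounded function plus a measure on $t=t_0$ with density $w+O(r)$. Thus $\Phi(s_i)=w+O(r)$. Letting $r\to0$ in (15) gives $\mu(\{(s_0,t_0)\})\ge2w$.

Adding the atomic and non-atomic contributions and using (4), we obtain
$$\mu(\Pi)\ge4+4kh+2W=8.\qquad∎$$

## 6. Proof of Theorem 3

Call a slip plane $y=f(x')$ *separating* if $0\le f\le L$ on $D$. Family $j$ contains a separating plane exactly when $L\ge\ell_j$.

Families $i$ and $j$ contain separating planes with $f_i\le f_j$ exactly when $L\ge\ell_{ij}$. Indeed, writing $f_i=c_i+v_i\cdot x'$, the conditions are
$$c_i\ge h_D(-v_i),\qquad c_j-c_i\ge h_D(v_i-v_j),\qquad L-c_j\ge h_D(v_j).$$

### Upper bounds

For a separating plane and $P=P_{\rho,\eta}$ with $\rho<L$, put
$$\Theta^-=P(y-f)-P(-y-f),\qquad\Theta^+=\big(1-P(f-y)\big)+P(y+f-2L).$$
Both functions equal $0$ on the bottom and $1$ on the top. The gradient of the first term is normal to the slip plane. It is supported in a layer below the plane for $\Theta^-$, and above it for $\Theta^+$.

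The second terms have Dirichlet energy at most $C\eta$. This follows from (6), because the subsets $\{f\le\tau\}$ and $\{L-f\le\tau\}$ of $D$ have area at most $C\tau$.

Given separating planes from two families, write $d=d_i+d_j$ with $d_i\perp m_i$ and $d_j\perp m_j$. Take
$$u=\gamma(d_i\Theta_i^-+d_j\Theta_j^+),$$
and let $\beta$ be the part of $\nabla u$ coming from the first terms. The dislocation term vanishes and the elastic energy is at most $C\gamma^2\eta$.

If $f_i\le f_j$, the two layers are disjoint and the pair is admissible. If $d\perp m_j$, one separating plane suffices. Hence $J=0$ for $L\ge L_c$. The same construction gives infimum zero for $L\ge L_*$ when the single-plane condition is dropped.

If the layers cross, set $g_j=0$ inside the $i$-th layer and let the thickness of that layer tend to zero first. The extra elastic energy tends to zero. On each plane of family $j$, the slip now jumps along at most two segments of bounded length, so the dislocation term is at most $C\sigma\gamma$. Thus $J\le C\sigma\gamma$ for $L\ge L_*$, including when $\sigma=0$. The competitor $u=\gamma d\,y/L$, $\beta=0$ gives $J\le C\gamma^2$.

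### Lower bound

We use two standard inequalities.

- The $L^1$ Poincaré inequality on a convex set holds with a constant proportional to its diameter, independently of its shape [6]. It extends to $BV$ by approximation.
- On a bounded Lipschitz domain, for every $w\in W^{1,1}$ there are a skew matrix $S$ and a vector $c$ such that $\|w-SX-c\|_{L^1(\partial\Omega)}\le C\|(\nabla w)_{\rm sym}\|_{L^1(\Omega)}$. This combines the Korn–Poincaré and trace inequalities for functions of bounded deformation [7, 8].

Let $L<L_c$. In this section write $\varepsilon=(\nabla u-\beta)_{\rm sym}$ and $M=\sum_j|\nabla_{m_j^\perp}g_j|(\Omega)$. By homogeneity, it suffices to prove $\|\varepsilon\|_{L^2}+M\ge c$ when $\gamma=1$. Suppose instead that $\|\varepsilon^n\|_{L^2}+M_n\to0$ along an admissible sequence.

**Step 1: one-dimensional profiles.** Put $t_j=y-v_j\cdot x'$ and $T_j=t_j(\Omega)$. Rescale the slips by fixed constants so that $\beta_n=\sum_j g_j^n\otimes\nabla t_j$. Let $\bar g_j^n(t)$ be the mean of $g_j^n$ over the convex section $\Omega\cap\{t_j=t\}$. The Poincaré inequality on sections gives
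$$\|g_j^n-\bar g_j^n(t_j)\|_{L^1(\Omega)}\le CM_n.\tag{16}$$

Let $G_j^n:T_j\to m_j^\perp$ be a primitive of $\bar g_j^n$. The function $G_j^n(t_j)$ has integrable gradient, so it lies in $W^{1,1}(\Omega)$. The symmetric gradient of $u_n-\sum_jG_j^n(t_j)$ tends to zero in $L^1$. Hence there are skew matrices $S_n$ and vectors $c_n$ with
$$S_nX+c_n+\sum_jG_j^n(t_j)\longrightarrow\begin{cases}0&\text{in } L^1(D\times\{0\}),\\ d&\text{in } L^1(D\times\{L\}).\end{cases}\tag{17}$$

Say that $G_j^n$ is *asymptotically constant* on an open interval if it tends to zero in $L^1_{\rm loc}$ there after subtracting suitable constants depending on $n$. If this holds near every point of an interval, it holds on the whole interval.

**Step 2: active planes do not cross.** Pass to a subsequence such that $\int_I|\bar g_j^n|$ converges in $[0,\infty]$ for every $j$ and every open interval $I\Subset T_j$ with rational endpoints. Call the plane $\{t_j=t\}$ *inactive* if this limit is zero for some such $I\ni t$, and *active* otherwise. Near an inactive plane, $G_j^n$ is asymptotically constant.

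Suppose planes from two families $i\ne j$ meet at a point of $\Omega$. Complete $t_i,t_j$ to affine coordinates $(t_i,t_j,\zeta)$. Choose a box $I\times I'\times I''\Subset\Omega$ around the point, with $I,I'$ rational.

Apply Lemma 4 to $g_i^n,g_j^n$ on each slice $\zeta=\text{const}$. This is legitimate because the $t_j$-direction is tangent to the planes of family $i$, and conversely. One alternative holds for at least half of the slices. On the union of those slices, the corresponding slip has $L^1$ norm at most $CM_n$. By (16),
$$\min\Big\{\int_I|\bar g_i^n|,\ \int_{I'}|\bar g_j^n|\Big\}\le CM_n\to0.$$
So one of the two planes is inactive.

By genericity, planes from different families meet in a non-horizontal line. If such a line passes through the open top or bottom face, it enters $\Omega$. Thus each point of these open faces lies on at most one active plane.

**Step 3: the clamped faces.** Fix a point of either open face. On a small disc around it, all profiles except possibly one, say $G_j^n$, are asymptotically constant. By (17), for suitable constants $c_n'$,
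$$S_nX+G_j^n(t_j)+c_n'\to0\quad\text{in } L^1 \text{ of the disc}.$$

Let $\tau,\nu$ be a horizontal orthonormal basis with $\tau\perp m_j$. Differentiating in distributions along $\tau$ gives $S_n\tau\to0$. Taking the scalar product with $m_j$ and differentiating along $\nu$ gives $m_j\cdot S_n\nu\to0$. Since $\tau,\nu,m_j$ form a basis and $S_n$ is skew, $S_n\to0$. Hence the remaining profile $G_j^n$ is also asymptotically constant there.

It follows that every $G_j^n$ is asymptotically constant on each of the open intervals $t_j(D\times\{0\})$ and $t_j(D\times\{L\})$. Let $d_j^n\in m_j^\perp$ be the constant for the second interval minus the constant for the first. By (17),
$$\sum_jd_j^n\to d.\tag{18}$$

**Step 4: conclusion.** Every value in $T_j$ outside these two intervals corresponds to a separating plane. If family $j$ has no active separating plane, then $G_j^n$ is asymptotically constant on all of $T_j$, so $d_j^n\to0$. By (18), at least one family has an active separating plane.

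If exactly one family $j$ does, then (18) gives $d\perp m_j$, and so $L\ge\ell_j\ge L_c$.

If two families do, their planes do not meet in $\Omega$, by Step 2. They are therefore ordered, and $L\ge\ell_{ij}\ge L_c$ for some $i\ne j$.

Both cases contradict $L<L_c$. ∎

## 7. The scalar and finite-strain models

### The scalar model

In our coordinates, and after normalising the load, the scalar model of [1, §4] has $u:\Pi\to\mathbb R$ with $u=0$ on the bottom and $u=1$ on the top. The strain is $\varepsilon=(u_s-b,\ u_t-a)$, with $ab=0$. The energy is $\|\varepsilon\|^2+\lambda M$, with $M$ as in §2. In [1] the infimum is shown to vanish for $L\ge1/2$. That threshold is sharp.

**Proposition 9.** For $L<1/2$, the scalar energy is at least $c_L\min\{1,\lambda\}$, with $c_L>0$.

*Proof.* Call the lines indexed by $\mathcal A$ and $\mathcal B$ active. Suppose $\psi$ is Lipschitz, equals $0$ on the left side and $1$ on the right side, and has equal values at the two ends of every active line. Integration by parts and the argument for (10) give
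$$1=\int(\psi_su_t-\psi_tu_s)\le\|\nabla\psi\|\,\|\varepsilon\|+3\|\psi\|_\infty M.$$
It suffices to find such a $\psi$ with $\|\nabla\psi\|+\|\psi\|_\infty\le C_L$.

By the *ramp* across a strip we mean the continuous function equal to $0$ on its left, $1$ on its right, and affine inside. Put $r=\frac18\min\{L,\frac12-L\}$. If no active line meets the strip $|x-\frac12|<r$, take the ramp across that strip.

Otherwise, by symmetry, an active line $x-y=\xi_0$ meets it. This line stays at distance at least $7r$ from the lateral sides. Let $\xi_1$ and $\xi_2$ be the least and greatest $\xi\in[\xi_0-2r,\xi_0+2r]$ for which $x-y=\xi$ is active. Since $\mathcal A$ has no isolated points, $w=\xi_2-\xi_1>0$.

By (2), and since $w<2L$, the set $\mathcal B$ misses $(\xi_1,\xi_2+2L)$. Therefore the ramp $\psi_0$ across $\xi_1<x-y<\xi_2$ is constant on every active line. If $w\ge r/2$, take $\psi=\psi_0$.

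Suppose $w<r/2$. Then no active line ends in either of the boundary intervals
$$(\xi_2,\xi_2+r)\times\{0\},\qquad(\xi_1+L-r,\xi_1+L)\times\{L\},$$
written in the coordinates $X=(x,y)$. Let $\psi_1$ be the ramp across the strip joining the right half of the first interval to the left half of the second. Set
$$\psi=\psi_1+\Big(1-\frac{|X-(\xi_2,0)|}w\Big)_+-\Big(1-\frac{|X-(\xi_1+L,L)|}w\Big)_+.$$
Then $\psi=\psi_0$ on $\partial\Pi$ outside the two intervals, so $\psi$ has the required boundary values. The Dirichlet energy of each cone is independent of $w$, which gives the required bound. ∎

### Finite strain

The lower bound for $1<L<2$ does not extend to the direct finite-strain version of (1), which has a multiplicative decomposition and no hardening term.

**Proposition 10.** In the B2 experiment, replace the elastic term in (1) by
$$\int_\Omega\operatorname{dist}^2\big(\nabla Y(\mathrm{Id}+\beta)^{-1},SO(3)\big),\qquad Y=X+u.$$
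For every $L>1$ and all $\gamma,\sigma>0$, the infimum is zero, even among Lipschitz maps with $\det\nabla Y>0$.

*Proof.* The construction leaves $z$ unchanged. Write $(x,y)=\xi e_s+\tau e_t$. For small $\rho$, the band $0<\tau<\rho$ separates the clamped faces.

Let $B=\operatorname{diam}\Omega$. Choose a smooth unit-speed plane curve $\Gamma$ and a number $A$ such that
$$\Gamma(\xi)=\xi e_s\ \text{ for }\xi\le B,\qquad\Gamma(\xi+A)=\xi e_s+\gamma e_x\ \text{ for }\xi\ge-B.$$
Any smooth regular curve joining these two half-lines will do. Let $\nu$ be its unit normal, equal to $e_t$ on both half-lines.

Set $Y=X$ below the band and $Y=X+\gamma e_x$ above it, with $\beta=0$ in both regions. In the band, set
$$Y=\Gamma(\xi+A\tau/\rho)+\tau\,\nu(\xi+A\tau/\rho),\qquad\beta=\frac A\rho\,e_s\otimes e_t.$$
The map $Y$ is Lipschitz and $\beta$ is curl-free.

In the band, $\nabla Y(\mathrm{Id}+\beta)^{-1}$ sends $e_s$ to $\Gamma'+\tau\nu'$ and $e_t$ to $\nu$. It is therefore within $C\rho$ of a rotation, with $C$ depending only on $\Gamma$. Hence $\det\nabla Y>0$ for small $\rho$, and the energy is $O(\rho^3)$. ∎
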